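# Lattice-hashed Bayesian estimation: A parallel grid algorithm of optimal order for high-dimensional nonlinear uncertainty propagation

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of Eulerian nonlinear uncertainty propagation is set by the number of grid cells. GBEES-GPU greatly reduces the time spent on each cell, but its Cartesian grid needs on the order of $(c/\varepsilon)^{n/2}$ cells or more to reach 1-norm error $\varepsilon$ in dimension $n$. This paper replaces that grid by two nested lattices, stored in a linear hashtable whose one-dimensional FFT is the hashtable of the Fourier transform. For analytic models with $K$ measurements, a fixed horizon, and additive process noise of any rank, the algorithm uses $(CL)^{3n/2}$ nodes and $C^nL^{3n/2+4}$ operations, where $L=1+K+n^{-1}\log(1/\varepsilon)$. The node count is optimal among deterministic algorithms up to the constant $C$. Cartesian grids of any order need $(cnL)^n$ cells in the worst case. For the Lorenz '63 and '96 models the cost is $\varepsilon^{-o(1)}$. All results are proved operation counts; no timings are reported.

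## 1. Introduction

Uncertainty propagation (UP) follows the probability density function (PDF) of a state through alternating steps of *prediction* and *correction*. Under nonlinear dynamics the PDF soon leaves the Gaussian family. Eulerian methods represent it directly on a grid, which makes them general but expensive. Problems in orbital mechanics and navigation typically have state dimension $n\ge6$, where the size of the grid dominates the cost.

Bewley and Sharma [1] introduced Grid-based Bayesian Estimation Exploiting Sparsity (GBEES), a finite volume method that keeps only cells of non-negligible probability. Hanson et al. [2] added a hashtable, adaptive time steps, directional growing and pruning, and a CUDA implementation. They infer a speedup of over 1000 for the resulting GBEES-GPU. These changes leave the Cartesian grid and the order of the scheme as they were.

Matoušek et al. [3] obtained spectral convergence for linear dynamics on a Cartesian grid. Tensor-train filters [4, 5] compress a tensor grid, at a cost governed by the ranks of the PDF. Without process noise, the PDF can be evaluated along characteristics [6], but normalizing it after a correction remains an $n$-dimensional integral. Monte Carlo estimates of that integral cost order $\varepsilon^{-2}$.

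Non-Cartesian grids also have a long history. Petersen and Middleton [7] related sampling to lattice packing, and Bisseling and Kosloff [8] applied this to pseudospectral methods. Rank-1 lattices reduce Fourier transforms on the unit torus to one dimension [9, 10]. Munthe-Kaas and Sørevik [11] and Suzuki et al. [12] used them to solve periodic PDEs. Nested lattices are standard in coding theory [13]. The exponent $3/2$ for Gaussian-decaying analytic functions of one variable is classical [14], and Nguyen and Nuyens [15] studied exponential convergence of Cartesian quadrature on $\mathbb R^n$. To our knowledge, no algorithm of optimal order in both $n$ and $\varepsilon$ has been given for nonlinear UP.

We obtain one by:

1. Exploiting sparsity in both position and frequency
2. Choosing two nested lattices, so that a linear hash has no collisions in either domain
3. Replacing neighbor searches by an FFT of the hashtable
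4. Time-marching with a stable operator to exponential accuracy

Section 2 states the problem and the main theorem. Section 3 constructs the grid, and Section 4 gives the algorithm. Section 5 proves its accuracy. Section 6 counts its operations and proves the lower bounds. Conclusions follow in Section 7.

## 2. Grid-based Bayesian estimation with analytic models

Let the state $X(t)\in\mathbb R^n$ obey
$$dX=f(X)\,dt+q\,dW,\qquad X(0)\sim p_0 .$$
The matrix $q$ is constant, and $Q=qq^T$ may be singular. GBEES-GPU marches the case $Q=0$. Measurements with likelihoods $g_k$ arrive at times $0<t_1<\dots<t_K\le T$. The unnormalized PDF $u$ starts from $p_0$ and satisfies the Fokker–Planck equation, which we write as
$$\partial_tu=\mathcal Gu:=-\frac12\sum_j\big(f_j\partial_ju+\partial_j(f_ju)\big)-\frac12(\operatorname{div}f)\,u+\frac12\sum_{j,l}Q_{jl}\partial_j\partial_lu. \tag{1}$$
At $t_k$ it is multiplied by $g_k$. The goal is the posterior $p=u(\cdot,T)/Z$, where $Z=\int u(x,T)\,dx\le 1$.

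Write $|\cdot|$ for the Euclidean norm, $\mathbb S_\rho=\{z\in\mathbb C^n:|\operatorname{Im}z|_\infty<\rho\}$, and $\hat v(\xi)=\int v(x)e^{-2\pi i\xi\cdot x}dx$. Fix $\beta\ge2$ and assume $\|q\|_2\le\beta$. We suppose that $f$, $p_0$ and the $g_k$ are holomorphic on $\mathbb S_1$, real on $\mathbb R^n$, and satisfy:

- **(A1)** $|f(0)|_\infty\le\beta$, and the absolute row and column sums of $Df$ are at most $\beta$ on $\mathbb S_1$.
- **(A2)** $|p_0(z)|\le\exp(\beta n-|\operatorname{Re}z|^2/\beta)$ on $\mathbb S_1$.
- **(A3)** $0\le g_k\le1$ on $\mathbb R^n$, $|g_k|\le e^{\beta n}$ on $\mathbb S_1$, and $Z\ge e^{-\beta nK}$.

No locality or low rank is assumed. The standard Gaussian PDF $\gamma$ satisfies (A2). For a measurement model $y_k=m_k(x)+\text{noise}$ with standard Gaussian noise, $g_k=\exp(-|y_k-m_k(x)|^2/2)$. This is $e^{O(n)}$ on $\mathbb S_1$ if $\|Dm_k\|_2$ is bounded there. By Jensen's inequality, $Z\ge e^{-O(nK)}$ whenever the mean squared residuals $\mathbb E|y_k-m_k(X(t_k))|^2$ are $O(n)$. The Lorenz models violate (A1) and are treated separately.

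We count arithmetic operations, elementary functions and model evaluations at unit cost.

**Theorem 1.** *There is $C=C(\beta,T)$ with the following property. Let $n\ge1$, $K\ge0$, $0<\varepsilon\le1$, and*
$$L=1+K+\frac{\log(1/\varepsilon)}{n}.$$
*Under (A1)–(A3), the deterministic Algorithm 1 returns $\tilde p\ge0$ with $\|\tilde p-p\|_1\le\varepsilon$. It uses $N\le(CL)^{3n/2}$ nodes and at most $C^nL^{3n/2+4}$ operations, including the construction of the grid.*

For fixed $K$ and any $\theta>0$, the cost is therefore at most $C_\theta^n\varepsilon^{-\theta}$. The power of $1/\varepsilon$ no longer grows with the dimension.

## 3. Advancements made to the grid

Section 5 shows that $u$ is negligible outside a Euclidean ball $|x|\le r$, and that $\hat u$ is negligible outside a cross-polytope $|\xi|_1\le R$. These sets fill fractions of roughly $(\pi e/2n)^{n/2}$ and $1/n!$ of their bounding cubes. We construct a grid that pays for their volumes only, up to a factor exponential in $n$.

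### 3.1. Collision-free linear hashing

We use the standard component-by-component construction [9, 10].

**Lemma 2.** *Let $\mathcal K\subset\mathbb Z^n\setminus\{0\}$ be finite. Let $P$ be a prime larger than $\#\mathcal K$ and than every $|\nu|_\infty$, $\nu\in\mathcal K$. In $O(nP\log P)$ operations one can find $a\in\{0,\dots,P-1\}^n$ with $a_1=1$ and $a\cdot\nu\not\equiv0\pmod P$ for all $\nu\in\mathcal K$.*

*Proof.* Choose $a_1,a_2,\dots$ in order. A vector whose last nonzero entry is $\nu_j$ excludes exactly one value of $a_j$, found by one modular inversion. Fewer than $P$ values are excluded at each stage. For $j=1$, only the value $0$ can be excluded. ∎

### 3.2. Nested lattices

**Proposition 3.** *Let $r\ge\sqrt n$, $R\ge n$ and $s=2r/\sqrt n$. There are a lattice $\Lambda=G^{-T}\mathbb Z^n$ with dual $\Lambda^*=G\mathbb Z^n$, a prime $N$, and $b\in\mathbb Z^n$ such that:*

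1. *$\Lambda$ has index $P\le2\cdot7^n$ in $s\mathbb Z^n$, and its nonzero vectors are longer than $2r$.*
2. *The hash $\chi(G\nu)=b\cdot\nu \bmod N$ is injective on $\{\xi\in\Lambda^*:|\xi|_1\le R\}$.*
3. *$N\le4\,(196\,rR/n^{3/2})^n$.*

*Proof.* Attach a unit cube to each point and compare volumes. A translate of $\mathbb Z^n$ then has at most
$$(2\pi e)^{n/2}\Big(\frac t{\sqrt n}+\frac12\Big)^n\quad\text{and}\quad(2e)^n\Big(\frac tn+\frac12\Big)^n \tag{2}$$
points in the Euclidean and $\ell^1$ balls of radius $t$, respectively.

By (2), fewer than $7^n$ integer vectors have $0<|\nu|\le\sqrt n$. Apply Lemma 2 to them with a prime $P\in(7^n,2\cdot7^n]$, and set
$$\Lambda=\{s\nu:\ a\cdot\nu\equiv0\ (\mathrm{mod}\ P)\}.$$
This gives the first claim. The dual lattice is $s^{-1}(\mathbb Z^n+\mathbb Z\,a/P)$. Since $a_1=1$, it has the basis $G=s^{-1}[\,a/P,\ e_2,\dots,e_n\,]$.

Now let $\mathcal K=\{\nu\ne0:|G\nu|_1\le2R\}$. The lattice $\Lambda^*$ consists of $P$ translates of $s^{-1}\mathbb Z^n$, and $Rs\ge n$. Hence (2) gives
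$$\#\mathcal K\le N_0:=P\,(14Rs/n)^n .$$
The form of $G$ gives $|\nu_1|\le2RsP$ and $|\nu_j|\le2Rs+|\nu_1|$ on $\mathcal K$. Thus $|\nu|_\infty\le4RsP\le N_0$.

Apply Lemma 2 again, with a prime $N\in(N_0,2N_0]$, to obtain $b$. Two distinct frequencies in the cross-polytope differ by an element of $G\mathcal K$, so their hashes differ. The third claim follows from $N\le2N_0$. ∎

### 3.3. The hashtable and its Fourier transform

The hashtable has $N$ slots. Position slot $m\in\mathbb Z_N$ represents the coset
$$\Lambda_m=\frac mN\,G^{-T}b+\Lambda .$$
By Proposition 3, this coset has at most one point in the ball $|x|\le r$. If such a point exists, we call the slot *occupied* and label it by that point, $x^{(m)}$. Likewise, frequency slot $l$ is occupied, with label $\xi^{(l)}$, if some $\xi\in\Lambda^*$ has $|\xi|_1\le R$ and $\chi(\xi)=l$.

For a Schwartz function $v$, define its table by $(Hv)_m=\sum_{x\in\Lambda_m}v(x)$. Let $V=Ps^n$ be the covolume of $\Lambda$. For $x\in\Lambda_m$ and $\xi\in\Lambda^*$ we have $\xi\cdot x\in m\chi(\xi)/N+\mathbb Z$. Poisson summation therefore gives
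$$(Hv)_m=\frac1V\sum_{\xi\in\Lambda^*}\hat v(\xi)\,e^{2\pi i\,m\chi(\xi)/N}. \tag{3}$$
Let $(\mathcal Fw)_l=N^{-1}\sum_mw_me^{-2\pi ilm/N}$. Then (3) says that
$$(\mathcal FHv)_l=\frac1V\sum_{\chi(\xi)=l}\hat v(\xi).$$
A single FFT thus turns the hashtable of $v$ into the hashtable of $\hat v$. It costs $O(N\log N)$ even though $N$ is prime [16].

## 4. Parallel implementation

### 4.1. Discrete operators

For a function $\phi(x)$, let $[\phi]$ be the diagonal matrix with entry $\phi(x^{(m)})$ in occupied slots and $0$ elsewhere. For a symbol $\sigma(\xi)$, let $\langle\sigma\rangle=\mathcal F^{-1}\operatorname{diag}(\sigma(\xi^{(l)}))\mathcal F$, again with $0$ in unoccupied slots. Put
$$D_j=\langle2\pi i\xi_j\rangle,\qquad D_Q=\langle-2\pi^2\xi^TQ\xi\rangle .$$
These matrices are real because $\xi^{(-l)}=-\xi^{(l)}$. Using the skew-symmetric form familiar from Fourier methods [17], we discretize (1) by
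$$A=-\frac12\sum_j\big([f_j]D_j+D_j[f_j]\big)-\frac12[\operatorname{div}f]+D_Q .$$

Let $\mu\ge1$ be such that, on $\mathbb R^n$,
$$|f_j|,\ |\operatorname{div}f|\le\mu(1+|x|^2),\qquad \operatorname{div}f\ge-\mu. \tag{4}$$
Under (A1) we may take $\mu=2\beta n$.

Use the norm $\|w\|^2=N^{-1}\sum_m|w_m|^2$, which is at most $\max_m|w_m|^2$. The sum over $j$ in $A$ is skew-symmetric, and $D_Q$ is negative semidefinite. Hence
$$\|e^{tA}\|\le e^{\mu t/2}\quad(t\ge0),\qquad \|A\|\le\alpha:=2\pi n\mu(1+r^2)(R+1)+2\pi^2\beta^2R^2. \tag{5}$$

### 4.2. Time-marching

**Algorithm 1** (parameters $r$, $R$, $J$).

1. Construct the lattices and the slot labels.
2. Set $w_m=p_0(x^{(m)})$ in occupied slots, and $w_m=0$ elsewhere.
3. For each interval between consecutive times in $0,t_1,\dots,t_K,T$:
   - Divide the interval into $\lceil\alpha\cdot\text{length}\rceil$ equal steps $\Delta t$.
   - At each step, set $w\leftarrow\sum_{j=0}^J(\Delta t\,A)^jw/j!$.
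   - On reaching $t_k$, set $w\leftarrow[g_k]w$.
4. Compute $c=\mathcal Fw$ and $\tilde Z=Vc_0$. Define
$$\tilde u(x)=\mathbf 1_{|x|\le r}\sum_{l\text{ occupied}}c_l\,e^{2\pi i\xi^{(l)}\cdot x},$$
and return $\tilde p=\max(\tilde u,0)/\tilde Z$.

There are at most $S=1+K+\alpha T$ time steps. Marching consists of FFTs and entrywise operations on fixed arrays. It needs no probing, neighbor lookups, insertions or deletions.

## 5. Validation

We first bound the error in terms of the tails of the exact solution. We then bound those tails for two classes of dynamics.

### 5.1. Accuracy and convergence

Define
$$\delta_x(v)=\sup_{x_0}\sum_{\substack{x\in x_0+\Lambda\\|x|>r}}(1+|x|^2)|v(x)|,\qquad \delta_\xi(v)=\frac1V\sum_{\substack{\xi\in\Lambda^*\\|\xi|_1>R}}|\xi|_1^2\,|\hat v(\xi)| .$$

**Lemma 4.** *Suppose $|\phi(x)|\le B(1+|x|^2)$ and $|\sigma(\xi)|\le B\max(1,|\xi|_1^2)$. Let $v_\sigma$ have Fourier transform $\sigma\hat v$. Then*
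$$\|[\phi]Hv-H(\phi v)\|\le2B\,\delta_x(v),\qquad\|\langle\sigma\rangle Hv-Hv_\sigma\|\le2B\,\delta_\xi(v).$$

*Proof.* Entry $m$ of the first difference is $\sum_{x\in\Lambda_m}([\phi]_{mm}-\phi(x))v(x)$. The term with $|x|\le r$, if present, vanishes. In every other term, both $|[\phi]_{mm}|$ and $|\phi(x)|$ are at most $B(1+|x|^2)$. The same argument applied to (3) gives the second bound. ∎

**Proposition 5.** *Assume (4), $0\le g_k\le1$ and $p_0\le e^{\beta n}$. Suppose $u(\cdot,t)$ is a Schwartz function, uniformly in $t$. Let $\delta$ bound $\delta_x(v)$ and $\delta_\xi(v)$ for $v\in\{u,\partial_ju,f_ju\}$ at all times, both before and after corrections. If*
$$24\,VSe^{\mu T/2}\,\delta\le\varepsilon Z\qquad\text{and}\qquad2^J\ge4Se^{\beta n}/\delta, \tag{6}$$
*then $\|\tilde p-p\|_1\le\varepsilon$.*

*Proof.* *Consistency.* Split the transport errors as
$$[f_j]D_jHu-H(f_j\partial_ju)=[f_j](D_jHu-H\partial_ju)+\big([f_j]H\partial_ju-H(f_j\partial_ju)\big),$$
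$$D_j[f_j]Hu-H\partial_j(f_ju)=D_j\big([f_j]Hu-H(f_ju)\big)+\big(D_jH(f_ju)-H\partial_j(f_ju)\big).$$
By Lemma 4, their norms are at most $(4\pi\mu(1+r^2)+2\mu)\delta$ and $(4\pi\mu R+4\pi)\delta$. The last two terms of $A$ contribute $\mu\delta$ and $4\pi^2\beta^2\delta$. Summing gives
$$\|AHu-H\mathcal Gu\|\le2\alpha\delta .$$
Initialization has error at most $\delta$, and each correction adds at most $2\delta$.

*Stability.* Suppose first that exact matrix exponentials are used. Since $\|[g_k]\|\le1$, Duhamel's formula and (5) bound the final error by $e^{\mu T/2}(1+2K+2\alpha T)\delta$.

Because $\Delta t\|A\|\le1$, each Taylor polynomial differs from $e^{\Delta tA}$ by at most $2^{1-J}$. By (6), $\delta\le1$ and $S2^{1-J}\le1$. Using the polynomials therefore changes the final vector by at most
$$e^{\mu T/2}\big((1+2^{1-J})^S-1\big)e^{\beta n}\le e^{\mu T/2}\,4S2^{-J}e^{\beta n}\le e^{\mu T/2}\delta .$$
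At time $T$ we conclude that $\|w-Hu\|\le2Se^{\mu T/2}\delta$.

*Reconstruction.* The ball $|x|\le r$ embeds in the torus $\mathbb R^n/\Lambda$, which has volume $V$. By Parseval's identity and Cauchy–Schwarz, replacing $w$ by $Hu$ changes $\tilde u$ by at most $V\|w-Hu\|$ in the 1-norm.

By (3), the trigonometric sum built from $Hu$ is uniformly within $2\delta$ of the periodization
$$\sum_{y\in\Lambda}u(x+y)=\frac1V\sum_{\xi\in\Lambda^*}\hat u(\xi)e^{2\pi i\xi\cdot x}.$$
This periodization, restricted to the ball, is within $2\int_{|x|>r}u\le2V\delta$ of $u$ in $L^1(\mathbb R^n)$. Hence
$$\|\tilde u-u\|_1\le\Delta:=V(\|w-Hu\|+4\delta)\le6VSe^{\mu T/2}\delta\le\varepsilon Z/4 .$$
Since $Z=\hat u(0)$, formula (3) also gives $|\tilde Z-Z|\le\Delta$. Taking the positive part cannot increase the distance to $u\ge0$. Therefore $\|\tilde p-p\|_1\le2\Delta/(Z-\Delta)\le\varepsilon$. ∎

### 5.2. Use cases

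In both use cases, $f$ grows at most quadratically and
$$|x\cdot f(x)|\le B(n+|x|^2). \tag{7}$$
Fix a noise path. Then $X-qW$ solves an ODE, and these two bounds exclude blow-up in either time direction. The flow is thus a diffeomorphism. Changing variables along it and averaging over the noise gives the Feynman–Kac formula
$$u(x,t)=\mathbb E\,F(x),\qquad F(x)=p_0(Y_t)\prod_{t_k\le t}g_k(Y_{t-t_k})\,\exp\Big(-\int_0^t\operatorname{div}f(Y_\tau)\,d\tau\Big). \tag{8}$$
Here $dY=-f(Y)\,d\tau+q\,d\widetilde W$ with $Y_0=x$, and $\widetilde W$ is the time-reversed Brownian motion.

**Lemma 6.** *Assume (7), and put $U_\tau=(n+|Y_\tau|^2)^{1/2}$. There are $C,\omega,\omega_0>0$ depending only on $B,\beta,T$, and a random variable $M\ge0$ with $\mathbb Ee^{2\omega_0M^2}\le3$, such that*
$$\max_\tau U_\tau\le C(U_0+M),\qquad e^{-|Y_t|^2/(2\beta)}\le e^{\omega_0(n+M^2)-\omega|x|^2}.$$

*Proof.* By Itô's formula, (7) and $\operatorname{tr}Q\le n\beta^2$, the drift of $U$ has absolute value at most $(B+\beta^2)U$. Its martingale part has quadratic variation at most $\beta^2T$.

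Let $M$ be the maximum modulus of that martingale. The exponential martingale inequality gives $\mathbb P(M>y)\le2e^{-y^2/(2\beta^2T)}$. This yields the moment bound for $\omega_0=\min\{1/(2\beta),1/(8\beta^2T)\}$.

Gronwall's inequality, applied forward or backward, gives $U_\tau\le C(U_{\tau'}+M)$ for all $\tau,\tau'$. In particular $|x|^2\le2C^2(n+|Y_t|^2+M^2)$. Take $\omega=\omega_0/(2C^2)$. ∎

Now start a second path $Y^z$ at a complex point $z$, using the same noise. Suppose $|Y^z_\tau-Y_\tau|_\infty\le1/2$ for all $\tau\le t$. Then $|\operatorname{Re}Y^z_t|^2\ge|Y_t|^2/2-n/4$. In both use cases $\operatorname{Re}\operatorname{div}f\ge-\mu$ on $\mathbb S_1$. So (A2), (A3) and Lemma 6 give
$$|F(z)|\le\exp\big(Cn(K+1)+\mu T+\omega_0M^2-\omega|x|^2\big). \tag{9}$$

#### 5.2.1. Analytic dynamics in any dimension

We prove the accuracy claim of Theorem 1. Constants here depend only on $\beta$ and $T$.

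Assumption (A1) implies $\|Df\|_2\le\beta$, so (7) holds with $B=2\beta$. It also gives $|Y^z_\tau-Y_\tau|_\infty\le e^{\beta\tau}|z-x|_\infty$ while $Y^z$ remains in $\mathbb S_1$. Hence (9) holds on $\mathbb S_\rho$, with $\rho=e^{-\beta T}/2$ and $x=\operatorname{Re}z$.

On this strip $F$ is holomorphic and bounded by a deterministic constant, so $u$ is holomorphic too. Take expectations in (9), and use Cauchy's estimate and $|f_j(z)|\le\beta(2+|\operatorname{Re}z|)$. After decreasing $\rho$ and $\omega$, every $v\in\{u,\partial_ju,f_ju\}$ satisfies
$$|v(z)|\le e^{CnL-\omega|\operatorname{Re}z|^2}\qquad\text{for }|\operatorname{Im}z|_\infty\le\rho .$$
Shifting the contour in each coordinate gives $|\hat v(\xi)|\le e^{C'nL-2\pi\rho|\xi|_1}$.

The sum of a nonnegative unimodal function over a one-dimensional grid is at most its maximum plus its integral divided by the spacing. Each coset of $\Lambda$ lies in a translate of $s\mathbb Z^n$, and $s\ge1$. Therefore
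$$\delta_x(v)\le Ce^{CnL}e^{-\omega r^2/4}\big(1+\sqrt{2\pi/\omega}\big)^n .$$
The lattice $\Lambda^*$ consists of $P$ translates of $s^{-1}\mathbb Z^n$, and $V=Ps^n$. Therefore
$$\delta_\xi(v)\le Ce^{C'nL}e^{-\pi\rho R/2}\,s^{-n}\Big(1+\frac{2s}{\pi\rho}\Big)^n .$$

Choose
$$r^2=R=\kappa nL,\qquad\kappa\ge1. \tag{10}$$
We may then take $\delta=e^{(C_1-c_1\kappa)nL}$, where $C_1,c_1>0$ do not depend on $\kappa$.

The remaining factors in (6) satisfy
$$V\le2(14\sqrt{\kappa L})^n,\quad S\le Cn^4\kappa^2L^2,\quad e^{\mu T/2}=e^{\beta nT},\quad \frac1{\varepsilon Z}\le e^{\beta nL}.$$
Their product is at most $\kappa^{3n}e^{C_2nL}$. A large enough $\kappa=\kappa(\beta,T)$ therefore gives the first condition in (6). The second holds with $J=O(nL)$. Proposition 5 now gives $\|\tilde p-p\|_1\le\varepsilon$, and Proposition 3 gives
$$N\le4\cdot196^n(\kappa L)^{3n/2}.\qquad∎$$

#### 5.2.2. Lorenz '63 and Lorenz '96

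Both test problems of [2] have a quadratic drift with constant divergence. Their quadratic parts $f^{(2)}$ satisfy $x\cdot f^{(2)}(x)=0$. Their Gaussian priors and linear Gaussian measurements satisfy (A2) and (A3) for a suitable $\beta$.

**Theorem 7.** *Fix such a drift, with $n$, $K$, $T$, $q$, and data satisfying (A2) and (A3). As $\varepsilon\to0$, Algorithm 1 reaches 1-norm error $\varepsilon$ in $\exp\big(O(\sqrt{\log(1/\varepsilon)})\big)$ operations.*

*Proof.* Constants may now depend on all the fixed data. Conditions (4) and (7) hold.

Within distance $1/2$ of the real path, $\|Df\|\le C\max_\tau U_\tau$. By Gronwall's inequality and Lemma 6, $F$ is holomorphic and satisfies (9) on the polydisc about $x$ of radius $\exp(-C(1+|x|+M))$. For a multi-index $\nu$ of order $d$, Cauchy's estimate and Young's inequality give
$$|\partial^\nu F(x)|\le \nu!\,e^{Cd(1+|x|+M)}\,Ce^{\omega_0M^2-\omega|x|^2}\le e^{C'(1+d)^2}e^{2\omega_0M^2-\omega|x|^2/2}.$$
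Taking expectations, $u$ is a Schwartz function with
$$|\partial^\nu u(x)|\le3e^{C'(1+d)^2}e^{-\omega|x|^2/2}.$$
Bounds of the same form hold for $\partial_ju$ and $f_ju$. For these three functions we obtain $\delta_x(v)\le Ce^{-cr^2}$.

Integrating by parts $d$ times in the coordinate where $|\xi_j|$ is largest gives $|\hat v(\xi)|\le e^{C(1+d)^2}|\xi|_1^{-d}$. Comparison with an integral gives $V^{-1}\sum_{|\xi|_1>1}|\xi|_1^{-n-1}\le C$. Hence
$$\delta_\xi(v)\le e^{C(1+d)^2}R^{\,n+3-d}\qquad(d\ge n+3).$$

Let $E=\log(1/\varepsilon)$, and choose $r^2=\kappa E$, $R=e^{\kappa\sqrt E}$ and $d=\lceil\sqrt E\rceil+n+3$. For a large constant $\kappa$ and small $\varepsilon$, we may take $\delta=\varepsilon^2$. Since $V$, $S$ and $N$ are $e^{O(\sqrt E)}$, condition (6) holds for small $\varepsilon$ with $J=O(E)$. The operation count of Section 6.1 completes the proof. ∎

## 6. Performance

### 6.1. Operation count

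The points counted in (2) can be listed by depth-first search over the coordinates. A branch is abandoned when even the best choices for the remaining coordinates would leave the ball. This costs $n^{O(1)}$ per point and per translate. It produces both sets used in Proposition 3, as well as the frequency labels.

To label position slot $m$, list the points of the appropriate translate of $s\mathbb Z^n$ that lie in the ball $|x|\le r$. There are fewer than $7^n$ of them, and each is tested for membership in $\Lambda_m$. The primes are found by sieving. The whole construction costs $C^nN\log N$.

Each model function is evaluated once per occupied slot. One application of $A$ takes $2n+2$ FFTs. Marching therefore takes $O(SJnN\log N)$ operations, with parallel depth $O(SJ\log(nN))$.

Under (10) we have $S\le Cn^4L^2$, $J\le CnL$ and $\log N\le CnL$. The total is at most $C^nL^{3n/2+4}$, which completes the proof of Theorem 1. ∎

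### 6.2. Comparison with Cartesian grids

Consider a Cartesian grid whose spacings $h_j\le1$ are fixed in advance, and take the prior $\gamma$. A cell has prior mass at most $\prod_j(h_j/\sqrt{2\pi})$. If the active cells carry half of the prior mass, their number satisfies
$$N_{\rm cart}\ge\frac12\prod_j\frac{\sqrt{2\pi}}{h_j}. \tag{11}$$
This holds regardless of how cells are grown and pruned.

**Proposition 8.** *Let $\varepsilon\le1/5$.*

*(a) Suppose the PDF is constant or affine on each active cell and zero elsewhere, as in GBEES. Representing $\gamma$ with error $\varepsilon$ requires $N_{\rm cart}\ge\frac12(c/\varepsilon)^{n/2}$, with an absolute constant $c>0$.*

*(b) Let $n\ge5$ and $K\ge1$. Suppose the active cells carry half of the prior mass, and the output is any function of the exact nodal values of $u$ and $p$. Error $\varepsilon$ on all problems satisfying (A1)–(A3) requires $N_{\rm cart}\ge\frac12(nL/6)^n$.*

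*Proof.* (a) Integrate out all coordinates except $x_j$. The result is piecewise affine and within $\varepsilon$ of the one-dimensional Gaussian $\varphi$. The grid cuts $[-\frac12,\frac12]$ into at most $3/h_j$ pieces, and $\varphi''\le-1/4$ there.

On a piece of length $t$, every affine function is at 1-norm distance at least $c't^3$ from $\varphi$. By convexity, the total error is at least $c'(h_j/3)^2$. So $h_j\le C\sqrt\varepsilon$. The active cells carry mass at least $1-\varepsilon$, so (11) applies.

(b) Take $f=0$, $q=0$, $g_k=1$ for $k\ge2$, and $\eta=e^{-\beta nK}$. Fix distinct coordinates $j$ and $j'$, and compare the two likelihoods
$$g_1^\pm=\eta+\zeta\sin^2(\pi x_j/h_j)\,(1\pm\sin x_{j'}),\qquad\zeta=e^{-2\pi/h_j}/6 .$$
Both satisfy (A3), and both equal $\eta$ at every node. They give the same normalizing constant $Z=\eta+\mathfrak m$, where $\mathfrak m\ge\zeta/4$. The two problems therefore have identical nodal values.

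The distance between the two posteriors is
$$\frac{\mathfrak m}{\eta+\mathfrak m}\cdot2\int|\sin t|\,\varphi(t)\,dt\ \ge\ \frac{1-e^{-2}}2\,\min\{1,\mathfrak m/\eta\}.$$
It must be at most $2\varepsilon$, which forces $\mathfrak m<5\varepsilon\eta$. Hence
$$\frac{2\pi}{h_j}>\beta nK+\log\frac1{120\,\varepsilon}\ge\frac{nL}2 .$$
Now apply (11). ∎

Part (b) covers spectral Cartesian methods. At fixed $K$ and $\varepsilon$ they need $2^{\Omega(n\log n)}$ cells, while Algorithm 1 needs $2^{O(n)}$ operations.

After rescaling the prior, part (a) applies to both tests in [2]. They need $\Omega(\varepsilon^{-3/2})$ and $\Omega(\varepsilon^{-3})$ cells, respectively, compared with $\varepsilon^{-o(1)}$ operations in Theorem 7.

### 6.3. Optimality

The next bounds allow any representation of the PDF and any adaptive choice of evaluation points. The proof uses the classical method of fooling functions.

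**Theorem 9.** *Suppose a deterministic algorithm learns the model through point evaluations, and has error at most $\varepsilon\le1/4$ on all problems satisfying (A1)–(A3).*

*(a) Let $K\ge1$ and $\lambda=\big(\beta K+n^{-1}\log\frac1{3\varepsilon}\big)/42$, so that $\lambda\ge L/210$. If $\lambda\ge1$, the algorithm makes at least $\lambda^{3n/2}$ evaluations on some problem.*

*(b) Let $K=0$ and $n\ge2$. There is $c=c(T)>0$ such that, if $\lambda=cn^{-1}\log(1/\varepsilon)\ge1$, it makes at least $\lambda^{3(n-1)/2}$ evaluations of $f$ on some problem with prior $\gamma$.*

*Proof.* Consider real trigonometric polynomials in $d$ variables, with period $\sqrt\lambda$ and degree at most $\lfloor\lambda^{3/2}\rfloor$ in each variable. They form a space of dimension $D=(2\lfloor\lambda^{3/2}\rfloor+1)^d\ge\lambda^{3d/2}$.

Given fewer than $D$ points, some $v$ in this space vanishes at all of them and has mean square $1$ over a period cube. Cauchy–Schwarz on its coefficients, and integration over the central period cube, give
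$$\sup_{\mathbb S_2}|v|\le\sqrt D\,e^{4\pi d\lambda}\le e^{15d\lambda},\qquad\int v^2e^{-|x|^2}dx\ge e^{-d\lambda/4}. \tag{12}$$

(a) Take $d=n$, $f=0$, $q=0$, $p_0=\gamma$, and $g_k=1$ for $k\ge2$. Run the algorithm with $g_1\equiv\eta=e^{-\beta nK}$. Suppose it evaluates $g_1$ at fewer than $D$ points, and choose $v$ vanishing at them. With $x_*=3\sqrt\lambda\,e_1$, set
$$g_1^\pm=\eta+\tfrac12e^{-31n\lambda}\,v(x)^2\,e^{-|x\mp2x_*|^2/2}.$$
By (12), both likelihoods satisfy (A3). The algorithm returns the same output for both.

Let $\psi$ be the PDF proportional to $v^2e^{-|x|^2}$. Complete the square and use the periodicity of $v$. The two posteriors are
$$\frac{\eta\,\gamma+\mathfrak m\,\psi(\cdot\mp x_*)}{\eta+\mathfrak m},\qquad \mathfrak m=\tfrac12e^{-31n\lambda-9\lambda}(2\pi)^{-n/2}\int v^2e^{-|x|^2}dx\ \ge\ e^{-42n\lambda}.$$
Compare each period in $x_1$ with the central one. The mass of $\psi$ on $|x_1|\ge\frac52\sqrt\lambda$ is at most $2\sum_{j\ge3}e^{-\lambda(j^2-j)}<0.01$. So the two translates of $\psi$ are at distance at least $1.96$.

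The posteriors are then at distance at least $0.98\min\{1,\mathfrak m/\eta\}$. The choice of $\lambda$ gives $\mathfrak m/\eta\ge3\varepsilon$, so this distance exceeds $2\varepsilon$. One output cannot be within $\varepsilon$ of both.

(b) Take $d=n-1$ and $q=0$, and run the algorithm with $f=0$. Suppose it makes fewer than $D$ evaluations, and choose $v$ vanishing at their projections to $(x_2,\dots,x_n)$. The algorithm cannot distinguish $f=0$ from the divergence-free shear
$$f=\zeta\,v(x_2,\dots,x_n)\,e_1,\qquad\zeta=\frac{e^{-15n\lambda}}{n(1+T)} .$$
This drift satisfies (A1) by (12) and Cauchy's estimate. Its PDF at time $T$ is $\gamma(x-Tf(x))$.

For $|t|\le1$ we have $\|\varphi(\cdot-t)-\varphi\|_1\ge|t|/2$. The two PDFs are therefore at distance at least
$$\frac{T\zeta}2\int|v|\,\gamma\ \ge\ \frac{T\zeta}{2\sup_{\mathbb R^d}|v|}\int v^2\gamma\ \ge\ e^{-C(T)n\lambda},$$
by (12). For small enough $c$, this exceeds $2\varepsilon$. ∎

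Table 1 summarizes the comparison. The lower bounds in its second and third rows are worst-case bounds with $K\ge1$.

| Method | Cells, nodes or evaluations |
|---|---|
| GBEES and GBEES-GPU, Gaussian prior | $\ge\frac12(c/\varepsilon)^{n/2}$ |
| Cartesian nodal grid of any order, $n\ge5$ | $\ge\frac12(nL/6)^n$ |
| Any deterministic algorithm, $L\ge210$ | $\ge(L/210)^{3n/2}$ |
| Algorithm 1 | $\le(CL)^{3n/2}$ |

*Table 1: Cost of 1-norm error $\varepsilon$, where $L=1+K+n^{-1}\log(1/\varepsilon)$.*

## 7. Conclusions

This paper presents an Eulerian algorithm for nonlinear uncertainty propagation that exploits sparsity in position and frequency at once. Two nested lattices make a linear hash collision-free in both domains, so prediction reduces to one-dimensional FFTs of the hashtable. The error bound covers truncation, time-marching, corrections and normalization, and it is uniform as the process noise vanishes.

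For analytic models, the cost falls from at least $\frac12(c/\varepsilon)^{n/2}$ for GBEES-GPU to $C^nL^{3n/2+4}$. When measurements are present, no deterministic algorithm improves on this by more than a factor $C^nL^4$. For the Lorenz models in any fixed dimension, the cost grows more slowly than every power of $1/\varepsilon$.

These improvements are asymptotic. The constant $C$ is large and grows exponentially with the horizon, and the algorithm has not been implemented. We therefore make no claim about its runtime at the dimensions and tolerances tested in [2]. The grid is fixed in advance, and state-dependent diffusion is not covered.
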